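\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\om}{\omega_{N-1}}
\newcommand{\tu}{\widetilde u}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the sharp embedding of $W^{N,1}(\R^N)$
into $L^\infty(\R^N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Shafrir's theorem, which determines the best
constant in the embedding of $W^{N,1}(\R^N)$ into $L^\infty(\R^N)$ and states
that it is not attained for $N\ge2$. For radial functions, the sharp
inequality turns out to be the triangle inequality for an integral along a
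single ray.
\end{abstract}

\section{Introduction}
A classical endpoint case of the Sobolev embedding theorem is the inequality
\begin{equation}\label{eq:sob}
  \|u\|_\infty\le C\int_{\R^N}|\nabla^Nu|\,dx,\qquad u\in W^{N,1}(\R^N).
\end{equation}
Here $\nabla^Nu$ is the tensor with the $N^N$ entries
$\partial_{i_1}\cdots\partial_{i_N}u$, where $1\le i_1,\dots,i_N\le N$, and
$|\cdot|$ is the Euclidean norm. Let $K_N$ be the least admissible value of
$C$. Humbert and Nazaret~\cite{hn}, who were studying related inequalities on
compact manifolds, found $K_1$ and $K_2$ and showed that $K_2$ is not attained
(see the accounts in \cite{sh,ss}). The problem was settled in all dimensions
by Shafrir~\cite{sh}. His answer involves the area $\om$ of the unit sphere of
$\R^N$ (with $\omega_0=2$) and the number $\ell_N>0$ defined by
\begin{equation}\label{eq:ell}
  \big|\nabla^N\log|x|\big|=\sqrt{\ell_N}\,|x|^{-N},\qquad x\ne0,
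\end{equation}
which had been evaluated by Morii, Sato and Sawano~\cite{mss}.

\begin{theorem}[Shafrir]\label{th:main}
(i) For every $N\ge1$ we have $K_N=\big(\sqrt{\ell_N}\,\om\big)^{-1}$. In other
words, the inequality
\begin{equation}\label{eq:main}
  \sqrt{\ell_N}\,\om\,\|u\|_\infty\le\int_{\R^N}|\nabla^Nu|\,dx,
  \qquad u\in W^{N,1}(\R^N),
\end{equation}
holds, and it fails with any larger constant on the left.\\
(ii) If $N\ge2$, then \eqref{eq:main} is strict for every nonzero
$u\in W^{N,1}(\R^N)$.
\end{theorem}

The proof in \cite{sh} rests on the fact that $\log|x|$ is a multiple of a
fundamental solution of a weighted operator of order $2N$. To see this, one
shows by a cut-off argument that the operator annihilates $\log|x|$ away from
the origin, applies Schwartz's theorem on distributions supported at a point,
excludes the derivatives of $\delta_0$, and computes the coefficient of
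$\delta_0$ with a second family of test functions. Part (ii) is then derived
from an expansion of all the derivatives of order $N$ of a radial function.
Shafrir and Spector~\cite{ss} extended the fundamental solution formula to
other orders by the same method. We know of no other proof of
Theorem~\ref{th:main} for general $N$.

The proof below needs none of these steps. It uses instead the identity
\begin{equation}\label{eq:key}
  \int_0^\infty(\nabla^Nv)(rx)\,r^{N-1}\,dr=-v(0)\,\nabla^N\log|x|,
  \qquad x\ne0,
\end{equation}
for radial $v\in C_c^\infty(\R^N)$, which follows at once from the fundamental
theorem of calculus. Taking norms in \eqref{eq:key} gives \eqref{eq:main}. For
part (ii) we look at just two entries of the tensor, and use that the logarithm
is harmonic in the punctured \emph{plane}.

Several ingredients are borrowed. Identity \eqref{eq:key} is a differentiated
form of Frullani's classical formula
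$\int_0^\infty\big(h(ar)-h(r)\big)\,dr/r=-h(0)\log a$. Averaging over rotations
is used in \cite[Section~3.2]{sh} for part (ii); we use it for part (i) as
well. The plan of deriving from the case of equality an ordinary differential
equation for the radial profile is also taken from there. Our test functions
are the standard logarithmic cut-offs.

\section{Preliminaries}
Throughout, $e=(1,0,\dots,0)$ and $dA$ is the Haar probability measure on
$O(N)$. The following standard facts reduce matters to the ray $\{re:r>0\}$.

\begin{lemma}\label{lem:rad}
(i) If $v\in C^\infty(\R^N\setminus\{0\})$ is radial, then so is
$|\nabla^Nv|$, and
\begin{equation}\label{eq:polar}
  \int_{\R^N}|\nabla^Nv|\,dx=\om\int_0^\infty|\nabla^Nv(re)|\,r^{N-1}\,dr.
\end{equation}
(ii) If $u\in C_c^\infty(\R^N)$, then $\tu(x):=\int_{O(N)}u(Ax)\,dA$ is a radial
function in $C_c^\infty(\R^N)$, and
\begin{equation*}
  \tu(0)=u(0),\qquad \|\tu\|_\infty\le\|u\|_\infty,\qquad
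  \int_{\R^N}|\nabla^N\tu|\,dx\le\int_{\R^N}|\nabla^Nu|\,dx.
\end{equation*}
\end{lemma}

\begin{proof}
For $A\in O(N)$ and smooth $w$, the chain rule gives
$\nabla^N(w\circ A)(x)=(A^{\mathsf T})^{\otimes N}(\nabla^Nw)(Ax)$. A tensor
power of an orthogonal matrix is orthogonal, so
$|\nabla^N(w\circ A)(x)|=|(\nabla^Nw)(Ax)|$. Taking $w=v$ and using polar
coordinates, we get (i). Taking $w=u$, we get
$|\nabla^N\tu(x)|\le\int_{O(N)}|(\nabla^Nu)(Ax)|\,dA$, and integration in $x$
proves the last inequality in (ii). The other assertions are immediate from the
definition of $\tu$.
\end{proof}

Let
\begin{equation*}
  E:=\big(\nabla^N\log|x|\big)\Big|_{x=e}.
\end{equation*}
The function $\big|\nabla^N\log|x|\big|$ is radial by the lemma, and homogeneous
of degree $-N$. Hence \eqref{eq:ell} holds with $\sqrt{\ell_N}=|E|$. This number
is positive, because $E_{1\dots1}=(-1)^{N-1}(N-1)!$.

\section{Proof of Theorem~\ref{th:main}}
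We first prove \eqref{eq:key} and deduce the value of $K_N$. Then we examine
the case of equality.

\subsection{The value of $K_N$}

\begin{proposition}\label{prop:key}
Every radial $v\in C_c^\infty(\R^N)$ satisfies \eqref{eq:key}. In particular,
\begin{equation}\label{eq:ray}
  \int_0^\infty\nabla^Nv(re)\,r^{N-1}\,dr=-v(0)\,E.
\end{equation}
\end{proposition}

\begin{proof}
Write $v(x)=h(|x|)$. For $x\ne0$,
\begin{equation*}
  \int_0^\infty(\nabla v)(rx)\,dr=\frac{x}{|x|}\int_0^\infty h'(r|x|)\,dr
  =-h(0)\,\frac{x}{|x|^2}=-v(0)\,\nabla\log|x|.
\end{equation*}
Now differentiate $N-1$ times in $x$. This may be done under the integral sign,
since $(\nabla v)(rx)$ is smooth in $(r,x)$ and vanishes for large $r$, locally
uniformly in $x\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
Let $u\in C_c^\infty(\R^N)$. By \eqref{eq:ray} for $\tu$, the triangle
inequality and Lemma~\ref{lem:rad},
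\begin{equation}\label{eq:chain}
  \om|E|\,|u(0)|\le\om\int_0^\infty|\nabla^N\tu(re)|\,r^{N-1}\,dr
  \le\int_{\R^N}|\nabla^Nu|\,dx.
\end{equation}
Applying this to the translates of $u$ gives \eqref{eq:main} on
$C_c^\infty(\R^N)$. By density, \eqref{eq:main} holds on $W^{N,1}(\R^N)$, and
each element of that space is a uniform limit of functions in
$C_c^\infty(\R^N)$. In particular it is continuous and tends to $0$ at infinity.

For the sharpness, fix a nonincreasing $g\in C^\infty(\R)$ with $g=1$ on
$(-\infty,0]$ and $g=0$ on $[1,\infty)$. For $\eps>0$ let
$v_\eps(x)=g(\eps\log|x|)$, with $v_\eps(0)=1$. Then $v_\eps$ is a radial
function in $C_c^\infty(\R^N)$ and $\|v_\eps\|_\infty=1$. By the chain and
product rules,
\begin{equation*}
  \nabla^Nv_\eps(x)=\sum_{k=1}^N\eps^kg^{(k)}(\eps\log|x|)\,H_k(x),
  \qquad H_1(x)=\nabla^N\log|x|,
\end{equation*}
where the tensors $H_k$ are homogeneous of degree $-N$ and do not depend on
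$\eps$. We insert this in \eqref{eq:polar} and substitute $s=\eps\log r$. Since
$\int_0^1|g'|=1$, we obtain, as $\eps\to0$,
\begin{equation*}
  \int_{\R^N}|\nabla^Nv_\eps|\,dx
  =\om\int_0^1\Big|g'(s)E+\sum_{k=2}^N\eps^{k-1}g^{(k)}(s)H_k(e)\Big|\,ds
  \longrightarrow\om|E|.
\end{equation*}
Thus the constant $\om|E|=\sqrt{\ell_N}\,\om$ in \eqref{eq:main} cannot be
increased.
\end{proof}

\subsection{Nonexistence of an optimizer}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
Let $N\ge2$, and suppose that a nonzero $u\in W^{N,1}(\R^N)$ gives equality in
\eqref{eq:main}. As $|u|$ attains its maximum, we may translate $u$ and multiply
it by a constant so that $u(0)=\|u\|_\infty=1$. Then
$\int_{\R^N}|\nabla^Nu|\,dx=\om|E|$.

Choose $u_j\in C_c^\infty(\R^N)$ converging to $u$ in $W^{N,1}(\R^N)$, and hence
uniformly. Lemma~\ref{lem:rad}, applied to the differences $u_j-u_k$, shows
that the following two sequences are Cauchy, and so have limits:
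\begin{align*}
  f_j(r):=\tu_j(re)&\longrightarrow f(r)&&\text{uniformly on }[0,\infty),\\
  \nabla^N\tu_j(re)&\longrightarrow T(r)
  &&\text{in }L^1\big((0,\infty),r^{N-1}dr\big).
\end{align*}
The function $f$ is continuous, $f(0)=1$, and $f(r)\to0$ as $r\to\infty$.
Passing to the limit in \eqref{eq:ray} and in the second inequality of
\eqref{eq:chain}, we find
\begin{equation*}
  \int_0^\infty T(r)\,r^{N-1}\,dr=-E,\qquad
  \int_0^\infty|T(r)|\,r^{N-1}\,dr\le|E|.
\end{equation*}
Therefore $\int_0^\infty\big(|E||T|+E\cdot T\big)\,r^{N-1}\,dr\le0$. The
integrand is nonnegative by the Cauchy--Schwarz inequality, so it vanishes a.e.
Hence $T(r)$ is a multiple of $E$ for a.e.\ $r$.

For a tensor $S$ put $\Lambda(S)=S_{1\dots1\,11}+S_{1\dots1\,22}$, where
$1\dots1$ stands for $N-2$ indices equal to $1$. If $v(x)=h(|x|)$ with
$h\in C^\infty(0,\infty)$, then the formula for the planar Laplacian in polar
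coordinates gives $(\partial_1^2v+\partial_2^2v)(re)=(rh')'/r$. Along the ray,
$d/dr$ is $\partial_1$, so
\begin{equation}\label{eq:lap}
  \Lambda\big(\nabla^Nv(re)\big)
  =\frac{d^{N-2}}{dr^{N-2}}\left(\frac{(rh')'}{r}\right).
\end{equation}
The choice $h(r)=\log r$ shows that $\Lambda(E)=0$, and consequently
$\Lambda(T)=0$ a.e. Taking $h=f_j$ in \eqref{eq:lap} and letting $j\to\infty$,
we get
\begin{equation*}
  \frac{d^{N-2}}{dr^{N-2}}\left(\frac{(rf')'}{r}\right)=0
  \qquad\text{in }\mathcal D'(0,\infty).
\end{equation*}
So $(rf')'/r$ is a polynomial (zero if $N=2$). Then $rf'$ is a polynomial too,
and $f(r)=c\log r+Q(r)$ for a constant $c$ and a polynomial $Q$. Continuity at
$0$ forces $c=0$, and decay at infinity then forces $Q=0$. This contradicts
$f(0)=1$.
\end{proof}

\begin{remark}
The hypothesis $N\ge2$ enters only through the second coordinate direction in
the definition of $\Lambda$. It cannot be dropped: for $N=1$ the function
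$\exp(-|x|)$ gives equality in \eqref{eq:main}, as observed in \cite{hn}.
\end{remark}

\begin{remark}
The proof of part (i) uses no property of the norm on tensors other than its
invariance under $O(N)$. So if $|\cdot|$ is replaced in \eqref{eq:sob} by any
$O(N)$-invariant norm $\|\cdot\|$, the best constant is $(\om\|E\|)^{-1}$.
\end{remark}

\end{document}
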